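\documentclass[12pt,reqno]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{ut}{Theorem}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{up}{Proposition}
\newtheorem{obs}{Observation}
\newtheorem*{ucl}{Claim}

\begin{document}

\title{Escaping sets and nested compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, based only on compactness, of Lipham's theorem that the escaping set of $\exp(z)+a$ is never $G_{\delta\sigma}$. With the help of the theorems of Picard and Montel, the proof extends to every transcendental entire function.
\end{abstract}

\maketitle

\section{Introduction}

The escaping set of an entire function $f$ can be written as
$$I(f)=\{z\in\mathbb C:f^n(z)\to\infty\}=\bigcap_{k\geq 1}\bigcup_{N\geq 1}\bigcap_{n\geq N}\{z\in\mathbb C:|f^n(z)|\geq k\},$$
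so it is of class $F_{\sigma\delta}$. For transcendental $f$ it is neither $G_\delta$ nor $F_\sigma$; see Rempe \cite{sigma}. Lipham \cite[Theorem 1]{lip} found the exact Borel class for the maps
$$f_a(z)=e^z+a$$
by proving the following.

\begin{ut}[Lipham]\label{t1}
For every $a\in\mathbb C$, the set $I(f_a)$ is not $G_{\delta\sigma}$.
\end{ut}

His proof is the only earlier one that we know of. It takes place among the escaping endpoints in a topological model of the Julia set of $f_{-1}$. It relies on estimates for those endpoints \cite{explode}, and on conjugacy theorems \cite{model,geom} which lead from the model to $f_{-1}$ and then to $f_a$.

The purpose of this paper is to prove Theorem \ref{t1} from two elementary facts: the exponential function maps a rectangle of height $2\pi$ onto an annulus, and a decreasing sequence of non-empty compact sets has a common point. The whole proof is in Sections 3 and 4, and it treats all parameters at once.

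Bergweiler and Rempe \cite[Section 7]{survey} asked whether some transcendental entire function has a $G_{\delta\sigma}$ escaping set. By finding a substitute for the rectangles, we will see in Section 5 that the answer is no. We are not aware of a previous solution. Here $J(f)$ is the Julia set of $f$.

\begin{ut}\label{t2}
If $f$ is a transcendental entire function, then neither $I(f)$ nor $I(f)\cap J(f)$ is $G_{\delta\sigma}$.
\end{ut}

\begin{uc}\label{c3}
If $f$ is a transcendental entire function and $U$ is an open set which meets $J(f)$, then $U\cap I(f)\cap J(f)$ is not $G_{\delta\sigma}$.
\end{uc}

For maps $f_a$ with an attracting or parabolic cycle, Corollary \ref{c3} is the local form of Theorem \ref{t1} that Lipham uses to identify the topological type of $J(f_a)\setminus I(f_a)$.

\subsection*{Ideas in the proofs}
We prescribe orbits by their itineraries through a sequence of compact sets which cover one another under $f$. This is a standard technique. Our sequences are modelled on the annuli of Rippon and Stallard \cite[Theorem 1.1]{annular} (see also \cite{slow}), which underlie Rempe's proof that $I(f)$ is not $F_\sigma$.

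Given $G_\delta$-sets $G_1,G_2,\ldots\subset I(f)$, we build an escaping point in stages. Stage $n$ excludes $G_n$ and raises the lower bound on the rest of the orbit. Lipham follows the same plan, which goes back to the classical arguments for $\mathbb Q^\omega$ and for the set of integer sequences tending to infinity (on the latter see \cite[Section 23.A]{kec}). The simplification is that we never need to know what the set of points with a given itinerary looks like. It is enough to keep a closed set which \emph{meets} each of the relevant itinerary sets. This device is in the spirit of Saint Raymond's theorem \cite{sr} that Borel classes descend along continuous surjections of compact metric spaces. None of the results cited in this introduction is used in the proofs.

\section{Preliminaries}

\subsection{Borel sets}
Borel classes are always taken in $\mathbb C$. A set is $G_\delta$ if it is a countable intersection of open sets, and $G_{\delta\sigma}$ if it is a countable union of $G_\delta$-sets. Closed sets are $G_\delta$. If $K$ is closed and $G$ is $G_\delta$, then $K\setminus G$ is a countable union of closed sets.

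\subsection{Entire functions}
The following classical facts about a transcendental entire function $f$ are needed only in Section 5; see \cite{berg}. The Julia set $J(f)$ consists of the points of $\mathbb C$ having no neighborhood on which the iterates of $f$ form a normal family.
\begin{itemize}
\item $J(f)$ is closed and unbounded, and $f^{-1}[J(f)]=J(f)$.
\item (Picard) With at most one exception, every $w\in\mathbb C$ has pre-images of arbitrarily large modulus.
\item (Montel) If an open set $U$ meets $J(f)$, then $\bigcup_{n\geq 0}f^n[U]$ omits at most one point of $\mathbb C$.
\end{itemize}

\section{Ladders and itineraries}

A \textit{ladder} for a continuous map $f:\mathbb C\to\mathbb C$ is a sequence $D_0,D_1,\ldots$ of non-empty compact subsets of $\mathbb C$ such that $\min\{|z|:z\in D_n\}\to\infty$ and
$$f[D_n]\supset D_0\cup D_1\cup\ldots\cup D_{n+1}\quad\text{for all }n\geq 0.$$
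The sets are allowed to overlap. Throughout this section we fix $f$ and a ladder for $f$.

A \textit{word} is a tuple $\alpha=\langle s_0,\ldots,s_m\rangle$ of non-negative integers, with $m\geq 0$, such that $s_{j+1}\leq s_j+1$ for all $j<m$. Its \textit{height} $h(\alpha)$ is its last entry $s_m$, and $\alpha^\frown k$ denotes $\langle s_0,\ldots,s_m,k\rangle$. Put
$$X_\alpha=\{z\in\mathbb C:f^j(z)\in D_{s_j}\text{ for }j=0,\ldots,m\}.$$

\begin{obs}\label{o1}
Each $X_\alpha$ is compact and non-empty.
\end{obs}

\begin{proof}
It is a closed subset of $D_{s_0}$. To find a point in it, start anywhere in $D_{s_m}$ and take successive pre-images in $D_{s_{m-1}},\ldots,D_{s_0}$.
\end{proof}

For words $\alpha$ and $\beta$, write $\beta\succeq\alpha$ if $\beta$ is obtained from $\alpha$ by appending zero or more entries, \emph{each of which is at least $h(\alpha)$}. In that case $X_\beta\subset X_\alpha$ and $h(\beta)\geq h(\alpha)$. The last inequality shows that $\succeq$ is transitive.

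Call a closed set $K\subset\mathbb C$ \textit{full over $\alpha$} if
$$K\cap X_\beta\neq\varnothing\quad\text{for every }\beta\succeq\alpha.$$
By transitivity, such a set is also full over every $\beta\succeq\alpha$.

\begin{up}\label{p1}
Let $K$ be full over $\alpha$, and let $G$ be a $G_\delta$-set contained in $I(f)$. Then some closed set $K'\subset K\setminus G$ is full over some $\beta\succeq\alpha$.
\end{up}

\begin{proof}
Write $K\setminus G=C_1\cup C_2\cup\ldots$ with each $C_i$ closed. Suppose, for a contradiction, that no $C_i$ is full over any $\beta\succeq\alpha$.

Let $k=h(\alpha)$ and $\alpha_0=\alpha$. Assume that a word $\alpha_{i-1}\succeq\alpha$ of height $k$ has been chosen. As $C_i$ is not full over it, there is $\gamma\succeq\alpha_{i-1}$ with $C_i\cap X_\gamma=\varnothing$. Put $\alpha_i=\gamma^\frown k$, which is a word because $h(\gamma)\geq k$. Then $\alpha_i$ has height $k$, is longer than $\alpha_{i-1}$, and satisfies
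$$\alpha_i\succeq\alpha_{i-1}\succeq\alpha\quad\text{and}\quad C_i\cap X_{\alpha_i}=\varnothing.$$

The compact sets $K\cap X_{\alpha_i}$ decrease, and they are non-empty since $K$ is full over $\alpha$. Let $z$ be a common point. It lies in $K$ but in no $C_i$, so $z\in G\subset I(f)$. On the other hand, every $\alpha_i$ ends in $k$, so the orbit of $z$ visits the bounded set $D_k$ infinitely often. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Repeated use of Proposition \ref{p1} gives a criterion for arbitrary continuous maps.

\begin{ut}\label{t4}
If $(D_n)$ is a ladder for $f$, then every $G_{\delta\sigma}$-set contained in $I(f)$ omits a point of $D_0\cap I(f)$. In particular, $I(f)$ is not $G_{\delta\sigma}$.
\end{ut}

\begin{proof}
Let $G_1,G_2,\ldots$ be $G_\delta$-sets contained in $I(f)$. By Observation \ref{o1}, the set $K_0=D_0$ is full over $\alpha_0=\langle 0\rangle$. If $K_{n-1}$ is full over $\alpha_{n-1}$, then Proposition \ref{p1} provides a closed set
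$$K_n\subset K_{n-1}\setminus G_n$$
which is full over some $\beta\succeq\alpha_{n-1}$. Put $\alpha_n=\beta^\frown(h(\beta)+1)$. Then $\alpha_n\succeq\beta\succeq\alpha_{n-1}$, so $K_n$ is full over $\alpha_n$. By induction $h(\alpha_n)\geq n$.

The compact sets $K_n\cap X_{\alpha_n}$ are non-empty and decreasing. Let $z$ be a common point. It belongs to $D_0$ and to no $G_n$. The words $\alpha_n$ are longer and longer initial segments of one sequence $s_0,s_1,\ldots$, and $f^j(z)\in D_{s_j}$ for all $j$. Every entry that comes after $\alpha_n$ is at least $h(\alpha_n)\geq n$. Hence $s_j\to\infty$, and so $z\in I(f)$.
\end{proof}

It remains to find a ladder for $f_a$. Let $c=|a|+3$. For $t\geq c$, the rectangle
$$R_t=\{x+iy:0\leq x\leq t,\ t\leq y\leq t+2\pi\}$$
is mapped by $f_a$ onto the annulus $\{w:1\leq|w-a|\leq e^t\}$. If $c\leq s\leq t+1$ and $w\in R_s$, then
$$1\leq s-|a|\leq|w-a|\leq 2s+2\pi+|a|\leq 3t+6\leq e^t,$$
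where we have used $|a|\leq t-3$ and $t\geq 3$. Thus $R_s\subset f_a[R_t]$. Since also $|z|\geq t$ on $R_t$, the sets $D_n=R_{c+n}$ form a ladder for $f_a$. By Theorem \ref{t4}, $I(f_a)$ is not $G_{\delta\sigma}$.\hfill$\blacksquare$

\section{Proof of Theorem \ref{t2}}

\begin{up}\label{p2}
Every transcendental entire function $f$ has a ladder consisting of subsets of $J(f)$.
\end{up}

\begin{proof}
Choose a disc $B=\{z:|z|<\rho\}$ which meets $J(f)$ and contains the exceptional value in Picard's theorem, if there is one. The sets
$$B_n=B\cup f[B]\cup\ldots\cup f^n[B]$$
are bounded, open and increasing. Their union $W$ satisfies $f[W]\subset W$, and it omits at most one point by Montel's theorem. Every $w\notin B$ has infinitely many pre-images, hence one in $W$, and so $w\in W$. Therefore $W=\mathbb C$.

For $r\geq\rho$ consider the compact sets
$$E(n,r)=\{z\in\overline{B_n}:|z|\geq r\}.$$

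\begin{ucl}
For each $r\geq\rho$, we have $f[E(n,r)]\supset E(n+1,\rho)$ for all sufficiently large $n$.
\end{ucl}

\begin{proof}[Proof of Claim]
Choose $M\geq\rho$ so that $|f(z)|\leq M$ whenever $|z|\leq r$. By Picard's theorem and $W=\mathbb C$, the compact set $A=\{w:\rho\leq|w|\leq M\}$ is covered by the increasing open sets $f[\{z\in B_n:|z|>r\}]$. So $A\subset f[E(n,r)]$ for all large $n$.

Now let $w\in E(n+1,\rho)\setminus A$, so that $|w|>M$. Since $\overline{B_{n+1}}\subset\overline B\cup f[\overline{B_n}]$, there is $z\in\overline{B_n}$ with $f(z)=w$. The choice of $M$ forces $|z|>r$, and thus $z\in E(n,r)$.
\end{proof}

Take $N$ so large that the inclusion in the Claim holds with $r=\rho$ for all $n\geq N$, and so that $E(N,\rho)$ meets the unbounded set $J(f)$. For $n\geq N$ let $r_n$ be the largest $r\in\{\rho,\rho+1,\ldots,\rho+n\}$ for which the inclusion holds. By the Claim, $r_n\to\infty$. For $n\geq 0$ put
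$$D_n=J(f)\cap E(N+n,r_{N+n}).$$
These sets are compact, and $|z|\geq r_{N+n}$ on $D_n$. Because $f^{-1}[J(f)]=J(f)$, we have
$$f[D_n]\supset J(f)\cap E(N+n+1,\rho)\supset D_0\cup\ldots\cup D_{n+1}.$$
The middle set is non-empty by the choice of $N$, so $D_n\neq\varnothing$. Hence $(D_n)$ is a ladder.
\end{proof}

By Proposition \ref{p2} and Theorem \ref{t4}, no $G_{\delta\sigma}$-set $Y$ satisfies $I(f)\cap J(f)\subset Y\subset I(f)$. This proves Theorem \ref{t2}.\hfill$\blacksquare$

\begin{proof}[Proof of Corollary \ref{c3}]
Let $S=I(f)\cap J(f)$, and suppose that $U\cap S$ is $G_{\delta\sigma}$. For each $n$, the plane is a countable union of compact sets on which $f^n$ is injective (small closed discs, and the critical points of $f^n$). Each of these is mapped homeomorphically onto a compact set, so $f^n[U\cap S]$ is $G_{\delta\sigma}$. Moreover $f^n[U\cap S]=f^n[U]\cap S$, because $f^{-1}[S]=S$. By Montel's theorem, $S$ is the union of these sets and at most one more point. Then $S$ is $G_{\delta\sigma}$, contrary to Theorem \ref{t2}.
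\end{proof}

\end{document}
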